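# A short proof of global regularity for the 2D MHD equations with partial hyperresistivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global regularity theorem of Dong, Li and Wu for the inviscid 2D MHD equations with directional magnetic diffusion of order $2\beta>2$. The vorticity bound follows from the energy identity and one sublinear inequality, with no intermediate regularity estimates, and it is polynomial in time. We also show that the system as originally printed is overdetermined, and supply the missing Lagrange multiplier.

## 1. The theorem

Fix $\eta>0$ and $\beta>1$. Let $\Lambda_i$ be the Fourier multiplier $|\xi_i|$ on $\mathbb R^2$, and put $Db=\eta(\Lambda_2^{2\beta}b_1,\Lambda_1^{2\beta}b_2)$. Consider

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b+Db+\nabla q=b\cdot\nabla u,\\
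\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{cases}\tag{1}
$$

Here $p$ and $q$ are the Lagrange multipliers of the two constraints. As usual, they are determined by the Leray projection $\mathbb P$. Write $\nabla^\perp=(-\partial_2,\partial_1)$, $\omega=\nabla^\perp\cdot u$ and $j=\nabla^\perp\cdot b$, and let $\|\cdot\|_r$ be the $L^r(\mathbb R^2)$ norm.

**Theorem.** *Let $s>2$, and let $u_0,b_0\in H^s(\mathbb R^2)$ be divergence free. Then (1) has a unique global solution such that, for every $T>0$,*

$$
(u,b)\in L^\infty(0,T;H^s),\qquad b\in L^2(0,T;H^{s+\beta}).\tag{2}
$$

*Moreover $\|\omega(t)\|_\infty\le C(1+t)^k$, where $k$ depends only on $\beta$, and $C$ only on $\beta,\eta,s$ and $\|(u_0,b_0)\|_{H^s}$.*

Apart from the added growth bound, these are the hypotheses and conclusions of [4, Theorem 1.1]. The equations in [4] need one correction, which we explain first.

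### Why the term $\nabla q$ is necessary

System (1.3) of [4] is printed without $\nabla q$. Its arXiv version also has the misprint $u\cdot\nabla b_i$ for $b\cdot\nabla u_i$ on the right-hand side. **Without $\nabla q$, the existence claim is false for every $b_0\neq0$.**

To see this, note that for divergence-free fields

$$
b\cdot\nabla u-u\cdot\nabla b=\nabla^\perp E,\qquad E=u_2b_1-u_1b_2.\tag{3}
$$

If $\nabla q=0$, the divergence of the magnetic equation therefore gives

$$
0=\nabla\cdot Db=\eta(\Lambda_2^{2\beta}-\Lambda_1^{2\beta})\partial_1b_1 .
$$

The symbol of this operator is nonzero almost everywhere and $b_1\in L^2$, so $b_1=0$. Then $\partial_2b_2=0$, so $b\equiv0$ and $b_0=0$. The same argument applies if the misprint is kept.

System (1) is the consistent form of the problem in [4]. Its curl is the vorticity–current system (2.3) used there. Every solution of the system without $\nabla q$ solves (1), so our uniqueness statement and estimates cover that system too.

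Dropping the constraint on $b$ instead would lose the smoothing in (2), already for the linear equation $\partial_tb+Db=0$. Indeed, take $b_0=\nabla^\perp\psi$, where $\psi\in H^{s+1}\setminus H^{s+\beta}$ has Fourier support in $\{1\le|\xi_2|\le2\}$. Then $b_0\in H^s$, but $b_1(t)\notin H^{s+\beta}$ for every $t$.

### Previous proofs

For the isotropic diffusion $(-\Delta)^\beta$, $\beta>1$, global regularity is due to Cao, Wu and Yuan [3], assuming also $\nabla j_0\in L^\infty$, and to Jiu and Zhao [5], for $s>\max\{2,\beta\}$. Agélas [1] and Ye [8] reached radial symbols only logarithmically stronger than $|\xi|^2$. The directional problem is that of Dong, Li and Wu [4].

Between the energy identity and the bound on $\|\omega\|_\infty$, the proofs in [3, 4, 5, 8] pass through the following estimates. The shortest we know are those of [5] and [8].

| Proof | Successive intermediate estimates |
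|---|---|
| [3] | $H^1$; $\omega,j\in L^\infty_tL^r$; Besov bounds for $j$; iteration in $r$ |
| [4] | $H^1$; $\nabla b\in L^\infty_tL^r$; $\omega\in L^\infty_tL^r$; fractional derivatives of $\nabla j$, using the Hörmander–Mikhlin theorem |
| [5] | $H^1$; $b\in L^\infty_tH^\beta$; $\nabla b\in L^r_{t,x}$; $\omega\in L^\infty_tL^r$; fractional derivatives of $\nabla j$ |
| [8] | $H^1$; $b\in L^\infty_{t,x}$; $j\in L^2_tL^\infty$; a Gronwall argument for $\omega$ and $\nabla j$ |

### What is new

We remove all these intermediate steps, including the $H^1$ estimate. For $X=1+\|\Delta b\|_{L^2(0,T;L^\infty)}$, we deduce directly from the energy identity that

$$
X\le C_T\,X^{(1+\alpha)/2}\qquad\text{for some }\alpha<1 .
$$

The idea is never to differentiate the nonlinearity $E$. Since $\beta>1$, a Hölder seminorm of $E$ of order $\alpha<1$ already controls $\Delta b$. Interpolation with the energy makes that seminorm sublinear in $X$.

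This argument uses no equation for $j$, no Gronwall lemma, no Littlewood–Paley theory, and no singular integral or $L^r$ multiplier theorem. It gives the polynomial bound at no extra cost.

Some ingredients are borrowed. The use of (3) is from [4], and coupling vorticity transport with Duhamel's formula is as in [4, 5, 8]. Section 4 is the classical energy method [7] and the Beale–Kato–Majda argument [2], written out for completeness. Beyond textbook facts, the only result quoted without proof is the Kato–Ponce inequality [6], stated in Section 4.

## 2. Reduction and two linear lemmas

If $\nabla\cdot b=0$, then $\hat b(\xi)$ is parallel to $(-\xi_2,\xi_1)$, and $\mathbb P$ is the orthogonal projection onto this direction. Hence $\mathbb PDb=Lb$, where $L$ is the scalar multiplier with symbol

$$
m(\xi)=\eta\,\frac{|\xi_1|^{2\beta+2}+|\xi_2|^{2\beta+2}}{|\xi|^2}.
$$

So (1) is the following system for divergence-free fields:

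$$
\partial_tu+\mathbb P(u\cdot\nabla u-b\cdot\nabla b)=0,\qquad
\partial_tb+Lb=\nabla^\perp E.\tag{4}
$$

We use only that $m$ is even, homogeneous of degree $2\beta>2$, and positive and $C^2$ away from the origin. In particular $m\in C^2(\mathbb R^2)$ and $m\asymp|\xi|^{2\beta}$. The proof thus also covers $L=(-\Delta)^\beta$ for all $s>2$.

Put $[f]_0=\|f\|_\infty$ and

$$
[f]_a=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^a}\qquad(0<a\le1),
$$

so that $[f]_1=\|\nabla f\|_\infty$. Both lemmas below are of a standard kind.

**Lemma 1.** *For $0<\alpha<1$, $t>0$ and $f\in L^2$,*

$$
\|\nabla^3e^{-tL}f\|_\infty\le C\,t^{-\frac{3-\alpha}{2\beta}}[f]_\alpha .
$$

*Proof.* For a multi-index $\gamma$ with $|\gamma|=3$, define $G$ by $\hat G=(i\xi)^\gamma e^{-m}$. The derivatives of $\hat G$ of order at most two are continuous and rapidly decreasing, so $(1+|y|^2)G\in L^2$. Since $\alpha<1$, the function $(1+|y|^\alpha)/(1+|y|^2)$ also lies in $L^2(\mathbb R^2)$. By Cauchy–Schwarz, $(1+|y|^\alpha)G\in L^1$.

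Now $\int G=\hat G(0)=0$. With $\rho=t^{1/(2\beta)}$, homogeneity gives

$$
\partial^\gamma e^{-tL}f(x)=\rho^{-3}\int G(y)\big(f(x-\rho y)-f(x)\big)\,dy .
$$

The modulus of the right side is at most $\rho^{\alpha-3}[f]_\alpha\int|y|^\alpha|G|\,dy$. ∎

**Lemma 2.** *Let $v\in H^s$, $s>2$, be divergence free, and let $w=\nabla^\perp\cdot v$. For every $h>0$,*

$$
[v]_a\le C h^{-a/2}\big(\|v\|_\infty+h\|\Delta v\|_\infty\big)\qquad(0\le a\le1),\tag{5}
$$

$$
[v]_a\le C_a h^{-(1+a)/2}\big(\|v\|_2+h\|w\|_\infty\big)\qquad(0\le a<1).\tag{6}
$$

*Also, as in [2],*

$$
\|\nabla v\|_\infty\le C_s\big(1+\|v\|_2+\|w\|_\infty\log(e+\|v\|_{H^s})\big).\tag{7}
$$

*Proof.* For $l\in\{0,1\}$ and $2\le r\le\infty$, the Gaussian kernel gives

$$
[\nabla^le^{t\Delta}f]_a\le Ct^{-(l+a)/2-1/r}\|f\|_r .
$$

For $a=0,1$ this is Hölder's inequality, and the other cases follow from $[g]_a\le2[g]_0^{1-a}[g]_1^a$. We apply it to the identity

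$$
v=e^{h\Delta}v-\int_0^he^{t\Delta}\Delta v\,dt,\qquad\text{where }\Delta v=\nabla^\perp w .
$$

For (5), bound the first term by $Ch^{-a/2}\|v\|_\infty$ and the integrand by $Ct^{-a/2}\|\Delta v\|_\infty$.

For (6), bound them by $Ch^{-(1+a)/2}\|v\|_2$ and $Ct^{-(1+a)/2}\|w\|_\infty$.

For (7), take $h=a=1$. Choose $r>2$ with $H^{s-2}\subset L^r$, and put $\sigma=\frac12-\frac1r>0$. The integrand is bounded both by $Ct^{\sigma-1}\|v\|_{H^s}$ and by $Ct^{-1}\|w\|_\infty$. Use the first bound for $t<(e+\|v\|_{H^s})^{-1/\sigma}$ and the second otherwise. ∎

## 3. The a priori bound

Let $(u,b)$ solve (4) on $[0,T]$ in the class (2). This regularity justifies the computations below:

- The equations give $\partial_tu\in L^\infty_tH^{s-1}$ and $\partial_tb\in L^2_tH^{-\beta}$. Hence $L^2$ energy computations are valid, and $(u,b)\in C([0,T];H^r)$ for all $r<s$.
- The field $u$ has a measure-preserving $C^1$ flow, and $\omega\in H^1((0,T)\times\mathbb R^2)$. Hence the vorticity equation can be integrated along the flow.

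In this section, $A\lesssim B$ means $A\le C(1+T)^kB$, with $C$ and $k$ as in the Theorem. We write $L^2_T$ for $L^2(0,T)$.

**Proposition.** $\ \sup_{t\le T}\|\omega(t)\|_\infty+\|\nabla b\|_{L^2_TL^\infty}\lesssim1.$

*Proof.* Since $\beta>1$, we can fix $\alpha\in(0,1)$ with $3-\alpha<2\beta$. Set

$$
X=1+\|\Delta b\|_{L^2_TL^\infty}.
$$

This is finite by (2), because $s+\beta>3$.

*Energy.* We have

$$
\|(u,b)(t)\|_2^2+2\int_0^t\|L^{1/2}b\|_2^2\,d\tau=\|(u_0,b_0)\|_2^2 .
$$

Since $H^\beta\subset L^\infty$, it follows that

$$
\sup_{t\le T}\|u\|_2+\|b\|_{L^2_TL^\infty}\lesssim1.\tag{8}
$$

*Transport.* The vorticity satisfies $\partial_t\omega+u\cdot\nabla\omega=b\cdot\nabla j$, and $|\nabla j|=|\Delta b|$. Thus

$$
\sup_{t\le T}\|\omega\|_\infty\le\|\omega_0\|_\infty+\|b\|_{L^2_TL^\infty}\|\Delta b\|_{L^2_TL^\infty}\lesssim X.\tag{9}
$$

*Interpolation.* Apply (5) to $b$ and (6) to $u$, both with $h=1/X$. By (8) and (9),

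$$
\big\|[b]_a\big\|_{L^2_T}\lesssim X^{a/2}\quad(a=0,\alpha,1),\qquad
\sup_{t\le T}\,[u]_a\lesssim X^{(1+a)/2}\quad(a=0,\alpha).\tag{10}
$$

Since $[E]_\alpha\le[u]_\alpha[b]_0+[u]_0[b]_\alpha$, we obtain

$$
\big\|[E]_\alpha\big\|_{L^2_T}\lesssim X^{(1+\alpha)/2}.\tag{11}
$$

*Smoothing.* Duhamel's formula for (4) and Lemma 1 give

$$
\|\Delta b(t)\|_\infty\le\|\Delta e^{-tL}b_0\|_\infty+C\int_0^t(t-\tau)^{-\frac{3-\alpha}{2\beta}}[E(\tau)]_\alpha\,d\tau.\tag{12}
$$

We have $\int_0^T(1+|\xi|^{2\beta})e^{-2tm(\xi)}dt\le T+C$. So Sobolev embedding and Plancherel's theorem yield

$$
\|\Delta e^{-tL}b_0\|_{L^2_TL^\infty}\le C\|e^{-tL}b_0\|_{L^2_TH^{s+\beta}}\lesssim1 .
$$

The time kernel in (12) is integrable on $(0,T)$ by the choice of $\alpha$. Take the $L^2_T$ norm of (12), and use Young's inequality, (11) and $X\ge1$. The result is

$$
X\lesssim X^{(1+\alpha)/2}.
$$

As $X$ is finite and $\alpha<1$, we conclude that $X\lesssim1$. The Proposition follows from (9) and the case $a=1$ of (10). ∎

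## 4. Proof of the Theorem

For pairs $z=(u,b)$ and $\tilde z=(\tilde u,\tilde b)$, put $Az=(0,Lb)$ and

$$
N(z,\tilde z)=\big(u\cdot\nabla\tilde u-b\cdot\nabla\tilde b,\ \ u\cdot\nabla\tilde b-b\cdot\nabla\tilde u\big).
$$

System (4) reads $\partial_tz+Az+\mathbb PN(z,z)=0$, with $z(0)=z_0=(u_0,b_0)$. When $z$ is divergence free, integration by parts gives $\langle N(z,\tilde z),\tilde z\rangle_{L^2}=0$.

**Uniqueness.** Suppose that divergence-free $z,\tilde z$ in the class (2) solve this equation with right-hand sides $f,\tilde f\in L^\infty_tL^2$. Put $y=z-\tilde z$. Since $N(z,z)-N(\tilde z,\tilde z)=N(y,z)+N(\tilde z,y)$ and $A\ge0$,

$$
\frac{d}{dt}\|y\|_2^2\le C(1+\|\nabla z\|_\infty)\|y\|_2^2+\|f-\tilde f\|_2^2.\tag{13}
$$

With $f=\tilde f=0$, Gronwall's lemma gives uniqueness.

**Local existence.** Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$, and solve

$$
\partial_tz_n+Az_n+J_n\mathbb PN(z_n,z_n)=0,\qquad z_n(0)=J_nz_0 .
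$$

This is a locally Lipschitz ODE on the divergence-free pairs in $J_nL^2$. Its solution is global because $\|z_n\|_2$ does not increase.

Let $\Gamma=(1-\Delta)^{s/2}$. The Kato–Ponce inequality [6] states that, for $s>0$,

$$
\|\Gamma(fg)-f\,\Gamma g\|_2\le C\big(\|\nabla f\|_\infty\|g\|_{H^{s-1}}+\|f\|_{H^s}\|g\|_\infty\big).
$$

It implies $\|\Gamma N(z_n,z_n)-N(z_n,\Gamma z_n)\|_2\le C\|\nabla z_n\|_\infty\|z_n\|_{H^s}$. Define

$$
Y(t)=\|z(t)\|_{H^s}^2+2\int_0^t\|L^{1/2}b\|_{H^s}^2\,d\tau,
$$

and define $Y_n$ in the same way from $z_n$. Applying $\Gamma$ to the ODE and pairing with $\Gamma z_n$ gives

$$
Y_n'\le C_0\|\nabla z_n\|_\infty Y_n\le CY_n^{3/2}.\tag{14}
$$

Hence $Y_n$ is bounded uniformly in $n$ on $[0,T_0]$, where $T_0=c/(1+\|z_0\|_{H^s})$ and $c=c(s)>0$.

On this interval $z_n$ solves the exact equation with right-hand side $(1-J_n)\mathbb PN(z_n,z_n)$. This term is $O(n^{1-s})$ in $L^2$, because $H^{s-1}$ is an algebra. By (13), the sequence $z_n$ is Cauchy in $C([0,T_0];L^2)$. By interpolation it is Cauchy in $C([0,T_0];H^r)$ for $2<r<s$, so $\nabla z_n$ converges uniformly.

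The limit $z$ therefore solves (4). Integrating the first inequality in (14) and using weak lower semicontinuity, we get

$$
Y(t)\le\|z_0\|_{H^s}^2\,e^{C_0V(t)},\qquad V(t)=\int_0^t\|\nabla z\|_\infty\,d\tau.\tag{15}
$$

In particular, $z$ belongs to the class (2) on $[0,T_0]$.

**Global existence.** Restart the construction at $T_0$, and repeat. This gives a solution on an interval $[0,T_*)$. Estimate (15) holds on all of it, since the exponential factors of successive steps multiply.

Suppose that $T_*<\infty$. The step lengths then tend to zero, so $\|z(t)\|_{H^s}$ is unbounded on $[0,T_*)$. On the other hand, the Proposition, applied for all $T<T_*$, shows that $\|\omega\|_\infty$ is bounded and $\|\nabla b\|_\infty$ is integrable on $[0,T_*)$. By (7), (8) and (15),

$$
V'(t)\le C\big(1+V(t)\big)+\|\nabla b(t)\|_\infty\qquad(t<T_*),
$$

with $C$ independent of $t$. Gronwall's lemma bounds $V$ on $[0,T_*)$, and then (15) bounds $\|z\|_{H^s}$. This is a contradiction.

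Thus $T_*=\infty$. Estimate (15) gives (2) for every $T$, and the Proposition gives $\|\omega(t)\|_\infty\le C(1+t)^k$. ∎
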